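\documentclass{amsart}
\usepackage{fullpage,amssymb,amsmath,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb E}
\newcommand{\Var}{\operatorname{Var}}

\begin{document}
\title{Classification of tridiagonal realizations of the anti-symmetric Gaussian $\beta$-ensemble}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dumitriu and Forrester realized the anti-symmetric Gaussian $\beta$-ensemble by an anti-symmetric tridiagonal matrix with independent chi distributed entries. We prove converses to their results, for the whole two parameter Laguerre family. In even size, with no assumption on the laws of the independent entries, the eigenvalue distribution forces the matrix to be one of two explicit models, or a reversal of one of them. In odd size at least five there is at most one model up to reversal, under a condition on the tails of the entries. In every size at least three, independence of the eigenvalues from the first components of the eigenvectors by itself forces chi distributed entries and a Laguerre spectrum, provided that the first entry is not constant.
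\end{abstract}
\maketitle

\section{Introduction}

The classical Gaussian ensembles have independent entries, an eigenvalue probability density function (PDF) of log-gas form, and eigenvectors independent of the eigenvalues. Dumitriu and Edelman \cite{DE} found tridiagonal and bidiagonal matrices which keep these properties for every $\beta>0$, the last of them for the first components of the eigenvectors. Dumitriu and Forrester \cite{DF} did the same for anti-symmetric Gaussian matrices.

To describe their result, let $m=n-1$, $k=\lfloor n/2\rfloor$, and for $x\in[0,\infty)^m$ put
\[
T(x)=\begin{bmatrix}0&\sqrt{x_1}&&\\-\sqrt{x_1}&0&\ddots&\\&\ddots&\ddots&\sqrt{x_m}\\&&-\sqrt{x_m}&0\end{bmatrix}.
\]
The eigenvalues are $\pm i\sqrt{t_l}$, where $t_1\ge\dots\ge t_k\ge0$, together with $0$ if $n$ is odd. For $a,\theta>0$ let $L_k(a,\theta)$ be the Laguerre ensemble, with PDF proportional to
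\[
\prod_{l=1}^k t_l^{a-1}e^{-t_l}\;\Delta(t)^{2\theta},\qquad \Delta(t)=\prod_{l<l'\le k}(t_l-t_{l'}).
\]
Write $\Gamma[\alpha]$ for the gamma distribution with PDF $y^{\alpha-1}e^{-y}/\Gamma(\alpha)$. The main theorem of \cite{DF} says that if the $x_j$ are independent with laws $\Gamma[(n-j)\beta/4]$, then $t$ has law $L_k(a,\theta)$ with
\begin{equation}\label{DFpar}
\theta=\beta/2,\qquad a=\beta/4\quad(n\text{ even}),\qquad a=3\beta/4\quad(n\text{ odd}).
\end{equation}

Other realizations are known. By the \emph{model with shapes} $\alpha$ we mean independent $x_j$ with laws $\Gamma[\alpha_j]$. The following shapes all give $L_k(a,\theta)$:
\begin{align*}
&{\rm I}:&&\big(a+(k-1)\theta,\,(k-1)\theta,\ \dots,\ a+2\theta,\,2\theta,\ a+\theta,\,\theta,\ a\big),&&n=2k,\\
&{\rm II}:&&\big(a+\theta,\,\theta,\ a+2\theta,\,2\theta,\ \dots,\ a+(k-1)\theta,\,(k-1)\theta,\ a\big),&&n=2k,\\
&{\rm III}:&&\big(k\theta,\,a+(k-2)\theta,\ \dots,\ 2\theta,\,a,\ \theta,\,a-\theta\big),&&n=2k+1,\ a>\theta.
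\end{align*}
After a shuffle of rows and columns, I is the square bidiagonal model of \cite{DE} and III is the rectangular model in Edelman and Sutton \cite{ES}; see also the chiral ensembles of \cite{AK}. At the parameters \eqref{DFpar} these are the matrices of \cite{DF}. Model II with $(a,\theta)=(1/2,1)$ appears in Bornemann and La Croix \cite{BL}, who use a factorization argument from \cite{DF} that works equally for general parameters. The \emph{reversal} $x_j\mapsto x_{n-j}$ does not change the spectrum.

These works construct realizations. The aim of this paper is to show that the list is complete. We know of no earlier converse of this kind.

\begin{thm}\label{one}
Let $n=2k\ge4$ and $a,\theta>0$, and let $x_1,\dots,x_m$ be independent non-negative random variables. Then $t$ has law $L_k(a,\theta)$ if and only if $x$ or its reversal is distributed as model {\rm I} or model {\rm II}.
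\end{thm}

Thus, up to the signs of the entries, the anti-symmetric Gaussian $\beta$-ensemble of even size $n\ge6$ has exactly four realizations by real anti-symmetric tridiagonal matrices of that size with independent entries. For $n=4$ it has two. In odd size we need an assumption on the tails.

\begin{thm}\label{two}
Let $n=2k+1\ge5$ and $a,\theta>0$. Let $x_1,\dots,x_m$ be independent, with PDFs $f_j$ satisfying
\begin{equation}\label{tail}
f_j(y)\sim c_j\,y^{\alpha_j-1}e^{-y}\qquad(y\to\infty)
\end{equation}
for some $c_j,\alpha_j>0$. Then $t$ has law $L_k(a,\theta)$ if and only if $a>\theta$ and $x$ or its reversal is distributed as model {\rm III}.
\end{thm}

The second theorem of \cite{DF} concerns eigenvectors. Suppose all $x_j>0$ and put $d=\lceil n/2\rceil$. For $l\le k$ let $w_l$ be twice the squared modulus of the first component of the unit eigenvector for $i\sqrt{t_l}$. For $n$ odd let $t_d=0$, and let $w_d$ be the squared first component of the unit null vector. In models I and III the probability vector $w$ is independent of $t$. This property characterizes them, with no assumption on densities, moments or the law of $t$.

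\begin{thm}\label{three}
Let $n\ge3$, and let $x_1,\dots,x_m$ be independent positive random variables, with $x_1$ not almost surely constant. Then $t$ and $w$ are independent if and only if, for some $c,a,\theta>0$, the vector $cx$ is distributed as model {\rm I} ($n$ even) or model {\rm III} ($n$ odd).
\end{thm}

For $n=3$ this is the theorem of Lukacs \cite{Lu}, which we will use: \emph{if $X,Y$ are independent, positive and non-constant, and $X+Y$ is independent of $X/(X+Y)$, then $X$ and $Y$ are gamma distributed with a common scale.} It suffices to assume that $X$ is non-constant, since for constant $Y$ the ratio is a strictly increasing function of the sum.

Section \ref{prelim} collects facts about the spectral data and proves the ``if'' statements. In Section \ref{det} we show that for $n$ even the entries are gamma distributed. In Section \ref{small} we determine the possible shapes by letting one eigenvalue tend to zero, which completes the proof of Theorem \ref{one}. Theorem \ref{two} is proved in Section \ref{large} by letting eigenvalues tend to infinity, and Theorem \ref{three} is proved in Section \ref{luk}. Section \ref{rem} discusses the hypotheses.

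\section{Spectral data and the three models}\label{prelim}

Let $e_r=e_r(x)$ be the sum of the products $x_{j_1}\cdots x_{j_r}$ over all $r$-element index sets containing no two consecutive integers. The three term recurrence for the characteristic polynomial gives
\[
P(z;x):=\sum_{r=0}^k e_r(x)z^r=\prod_{l=1}^k(1+zt_l).
\]
We write $S=e_1=\sum x_j=\sum t_l$. Since $P$ is affine in each $x_j$, independent integrable entries satisfy
\begin{equation}\label{mean}
\E P(z;x)=P(z;\E x).
\end{equation}
To \emph{bias} a law by $F\ge0$ is to multiply it by $F/\E F$. Biasing is used to construct models in \cite{RV}; here it is used to identify them.

Put $x_0=x_n=0$. Up to the signs of off-diagonal entries, $-T^2$ is the direct sum of two Jacobi matrices. The first, $J$, has diagonal entries $x_{2l-2}+x_{2l-1}$, squared off-diagonal entries $x_{2l-1}x_{2l}$, and eigenvalues $t_1,\dots,t_d$. The second, $J'$, has diagonal entries $x_{2l-1}+x_{2l}$, squared off-diagonal entries $x_{2l}x_{2l+1}$, and eigenvalues $t_1,\dots,t_k$. The $w_l$ are the squared first components of the unit eigenvectors of $J$, so
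\begin{equation}\label{cf}
\sum_{l=1}^d\frac{w_l}{1+zt_l}=\cfrac1{1+\cfrac{zx_1}{1+\cfrac{zx_2}{1+\cdots}}}\,,
\end{equation}
and in particular
\begin{equation}\label{mom}
x_1=\sum_{l\le d} w_lt_l,\qquad x_1x_2=\sum_{l<l'\le d}w_lw_{l'}(t_l-t_{l'})^2.
\end{equation}

We take the following from \cite[Section 5]{DF}. The map $x\mapsto(t,w)$ is a diffeomorphism from $(0,\infty)^m$ onto the product of $\{t_1>\dots>t_k>0\}$ and the open simplex, and
\begin{equation}\label{jac}
\prod_{j=1}^m\frac{dx_j}{x_j}\propto\prod_{l=1}^k\frac{dt_l}{t_l}\,\frac{dw_1\cdots dw_{d-1}}{w_1\cdots w_d},\qquad
\prod_{j=1}^m x_j^{(n-j)/2}=\Delta(t)^2\begin{cases}\prod_{l\le k} w_lt_l^{1/2},&n\text{ even},\\ w_d^{1/2}\prod_{l\le k} w_lt_l^{3/2},&n\text{ odd}.\end{cases}
\end{equation}

\begin{prop}\label{exist}
In models {\rm I}, {\rm II} and {\rm III}, $t$ has law $L_k(a,\theta)$. In models {\rm I} and {\rm III}, $w$ is independent of $t$ and is Dirichlet distributed, with parameters $(\theta,\dots,\theta)$ and $(\theta,\dots,\theta,a-\theta)$ respectively.
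\end{prop}

\begin{proof}
For $n$ even $x_1x_3\cdots x_m=\prod_{l\le k} t_l$. For $n$ odd, letting $z\to\infty$ in \eqref{cf} gives $x_2x_4\cdots x_m=w_d\prod_{l\le k}t_l$. By \eqref{jac}, $\prod x_j^{\alpha_j}$ therefore equals $\Delta^{2\theta}\prod_{l\le k}t_l^aw_l^\theta$ in model I, and $w_d^{a-\theta}$ times this in model III. The claims for these models follow.

For model II we use the argument of \cite[Section 6]{DF} and \cite{BL}. Let $x$ be model I, put $c_k=x_m$, and for $l=k-1,\dots,1$ set
\[
y_{2l+1}=c_{l+1}+x_{2l},\qquad y_{2l}=x_{2l-1}x_{2l}/y_{2l+1},\qquad c_l=x_{2l-1}-y_{2l}.
\]
Finally put $y_1=c_1$. Then $J'(y)=J(x)$. By the standard relations between beta and gamma variables, each step maps the independent variables $(x_{2l-1},x_{2l},c_{l+1})$, with shapes $(a+(k-l)\theta,(k-l)\theta,a)$, to independent variables $(y_{2l+1},y_{2l},c_l)$ with the same shapes. So $y$ is the reversal of model II.
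\end{proof}

Letting $a\downarrow0$ in model I gives model III of size $n-1$ with $a=2\theta$, followed by a zero. Hence
\begin{equation}\label{lim0}
\text{under $L_k(\varepsilon,\theta)$, as }\varepsilon\downarrow0,\qquad t_k\to0\quad\text{and}\quad(t_1,\dots,t_{k-1})\to L_{k-1}(2\theta,\theta)\quad\text{in law.}
\end{equation}

\begin{lemma}\label{run}
Suppose that each $x_j$ is either identically zero or positive, and that the maximal runs of consecutive positive entries are independent random vectors with positive continuous PDFs. If the non-zero $t_l$ form a Laguerre ensemble, there is only one run.
\end{lemma}

\begin{proof}
The spectrum is the union of the spectra of the runs, and the largest $t_l$ of each run has a PDF bounded below on $[1,2]$. With two runs, the probability that two of the $t_l$ lie in $[1,2]$ within $\varepsilon$ of each other is at least a constant times $\varepsilon$. For a Laguerre ensemble it is $O(\varepsilon^{1+2\theta})$.
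\end{proof}

For $n\ge4$ we will use the notation
\[
\sigma=x_1+x_2,\qquad u=x_1/\sigma,\qquad S'=S-\sigma,\qquad R=e_2/S,\qquad x'=(ux_3,x_4,\dots,x_m),
\]
and write $(t',w')$ for the spectral data of $T(x')$, which has size $n-2$.

\begin{lemma}\label{sep}
{\rm(i)} We have $w_1S'/k\le R\le t_2+\dots+t_k$.

{\rm(ii)} If $S'/S\to0$, then $w_1-u\to0$.

{\rm(iii)} If $\sigma\to\infty$ with $u$ and $x'$ fixed, then $(t_2,\dots,t_k)\to t'$ and $(w_2,\dots,w_d)/(1-w_1)\to w'$. Conversely, let $t_1\to\infty$ while $w$ is fixed and $t_2,\dots,t_k$ tend to distinct positive limits. Then $x_1,x_2\to\infty$, and $x'$ tends to the vector whose spectral data are these limits and $(w_2,\dots,w_d)/(1-w_1)$.
\end{lemma}

\begin{proof}
For (i), use $x_1S'\le e_2\le S(t_2+\dots+t_k)$ and $x_1\ge w_1t_1\ge w_1S/k$. In (ii) we have $e_2/S^2\to0$, so $t_1/S\to1$ and \eqref{mom} applies. As $\sigma\to\infty$, the right side of \eqref{cf} tends to $1-u$ times the continued fraction of $x'$, which represents a measure with $d-1$ distinct atoms. This gives the first part of (iii). In the second part $x'$ is bounded by (i), and $u\to w_1$ by (ii). The same limit in \eqref{cf} then identifies every limit point of $x'$.
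\end{proof}

\section{Method I: biasing by the determinant}\label{det}

If $t$ has law $L_k(a,\theta)$, then $S$ has law $\Gamma[N]$ with $N=ka+k(k-1)\theta$. Since $x_j\le S$, the quantities
\[
M_j(s,v)=\E\big[x_j^ve^{(1-s)x_j}\big],\qquad Y_j(s,v)=s\,\frac{M_j(s,v+1)}{M_j(s,v)}
\]
are finite for $s>0$ and $v\ge0$ (we use only $v=0$ if $x_j$ can vanish). Note that $Y_j(s,0)=-s\,\partial_s\log M_j(s,0)$. If this is a constant $\alpha$, then $x_j$ has law $\Gamma[\alpha]$, where $\Gamma[0]$ is the point mass at $0$.

\begin{prop}\label{gamma}
Let $n=2k$, let the $x_j\ge0$ be independent, and let $t$ have law $L_k(a,\theta)$. Then each $x_j$ has law $\Gamma[\alpha_j]$ for some $\alpha_j>0$, and $\alpha_1,\alpha_3,\dots,\alpha_m$ is a permutation of $a,a+\theta,\dots,a+(k-1)\theta$.
\end{prop}

\begin{proof}
We have $e_k=x_1x_3\cdots x_m$, so the entries of odd index are positive. Bias by $e_k^ve^{(1-s)S}$ and multiply $x$ by $s$. The entries remain independent, and the spectrum becomes $L_k(a+v,\theta)$. By \eqref{mean},
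\begin{equation}\label{main}
P\big(z;Y_1(s,v),Y_2(s,0),Y_3(s,v),\dots,Y_m(s,v)\big)=\Lambda_v(z),
\end{equation}
where $\Lambda_v(z)$ is $P$ evaluated at the shapes of model I with $a$ replaced by $a+v$. This is a polynomial in $v$ and $z$. The coefficient of $z^k$ gives
\begin{equation}\label{prod}
\prod_{j\text{ odd}}Y_j(s,v)=\prod_{l=0}^{k-1}(v+a+l\theta).
\end{equation}

\emph{Step 1: for $j$ odd, $Y_j(1,v)$ has a Puiseux expansion at $v=\infty$.}
Regard \eqref{main} with $s=1$ as $k$ polynomial equations for the $k$ arguments of odd index. Their terms of highest degree are the elementary symmetric polynomials, whose only common complex zero is the origin. So for each $v$ the complex solutions form a bounded algebraic set, which must be finite.

We now use a standard fact \cite{BCR}: over large $v$, a semi-algebraic set with finite fibres is a finite disjoint union of graphs of continuous functions, each given by a convergent Puiseux series in $1/v$. The continuous function $v\mapsto(Y_j(1,v))_{j\text{ odd}}$ follows one of these graphs.

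In particular $Y_j(1,v)-v$ has a limit $\alpha_j\in[-\infty,\infty]$. If $\alpha_j>N$, then multiplying the ratios $Y_j(1,v)$ over integers $v$ gives $\E x_j^v/\Gamma(v+N)\to\infty$, contrary to $x_j\le S$. Moreover $\sum_{j\text{ odd}}(Y_j(1,v)-v)$ is constant, by the coefficient of $z$ in \eqref{main}. Hence all these $\alpha_j$ are finite, and for some $p>0$
\[
Y_j(1,v)=v+\alpha_j+\delta_jv^{-p}+o(v^{-p})\qquad(j\text{ odd}).
\]
We choose $p$ so that some $\delta_j\ne0$, unless $Y_j(1,v)=v+\alpha_j$ for all odd $j$ and all large $v$.

\emph{Step 2: the entries of odd index.}
Multiplying the ratios again, we obtain for integers $v\to\infty$
\[
M_j(1,v)=C_j\Big[\Gamma(v+\alpha_j)-\big(\delta_j/p+o(1)\big)\Gamma(v+\alpha_j-p)\Big],\qquad C_j>0.
\]
For $0<s<1$ and $c>0$ we have
\[
M_j(s,v)=\sum_{l\ge0}\frac{(1-s)^l}{l!}M_j(1,v+l),\qquad \sum_{l\ge0}\frac{(1-s)^l}{l!}\Gamma(c+l)=\Gamma(c)s^{-c}.
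\]
So for each fixed large integer $v$, as $s\downarrow0$,
\[
M_j(s,v)=C_js^{-v-\alpha_j}\Big[\Gamma(v+\alpha_j)-(\delta_j/p)\Gamma(v+\alpha_j-p)s^p+o(s^p)\Big],
\]
and therefore
\[
Y_j(s,v)=(v+\alpha_j)\Big[1+\delta_j\frac{\Gamma(v+\alpha_j-p)}{\Gamma(v+\alpha_j+1)}s^p+o(s^p)\Big].
\]
Substitute this in \eqref{prod}. The leading term shows that the $\alpha_j$ with $j$ odd are a permutation of the numbers $a+l\theta$. In particular they are distinct. The term of order $s^p$, written as a beta integral, gives
\[
\int_0^1y^{v-p-1}(1-y)^p\sum_{j\text{ odd}}\delta_jy^{\alpha_j}\,dy=0
\]
for all large integers $v$. By the Weierstrass approximation theorem $\sum\delta_jy^{\alpha_j}$ vanishes identically, so every $\delta_j=0$. Thus $Y_j(1,v)=v+\alpha_j$ for large $v$, and by analyticity for all $v\ge0$. Hence $x_j$ has the moments of $\Gamma[\alpha_j]$, and these determine its law.

\emph{Step 3: the entries of even index.}
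Equation \eqref{main} now reads
\[
P\big(z;v+\alpha_1,Y_2(s,0),v+\alpha_3,\dots,v+\alpha_m\big)=\Lambda_v(z).
\]
Being polynomial in $v$, this holds for all real $v$. Take $v=-\alpha_j$ with $j\ge3$ odd. The $j$th argument vanishes, so the left side factors as $P$ of the first $j-1$ arguments times $P$ of the last $m-j$. The polynomial $\Lambda_{-\alpha_j}$ has only finitely many divisors with constant term $1$. The coefficient of $z$ in the first factor then shows that $Y_2(s,0)+Y_4(s,0)+\dots+Y_{j-1}(s,0)$ takes finitely many values. By continuity it is constant in $s$.

As $j$ is arbitrary, $Y_i(s,0)$ is a constant $\alpha_i\ge0$ for every even $i$, and $x_i$ has law $\Gamma[\alpha_i]$. Lemma \ref{run} excludes $\alpha_i=0$.
\end{proof}

\section{Method II part (i): a vanishing eigenvalue}\label{small}

The shapes in even size will be deduced from those in odd size.

\begin{prop}\label{shapes}
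Let $n=2k+1\ge5$. If the model with positive shapes $\alpha$ has spectrum $L_k(a,\theta)$, then $a>\theta$, and it is model {\rm III} or its reversal.
\end{prop}

The proof needs two lemmas, in which the hypotheses of the proposition are assumed. Call $(i,j)$ a \emph{pair} if $i$ is odd, $j$ is even and $i<j$. For $n$ odd,
\begin{equation}\label{ek}
e_k=\sum_{l=0}^k\mu_l,\qquad\mu_l=(x_1x_3\cdots x_{2l-1})(x_{2l+2}x_{2l+4}\cdots x_{2k}).
\end{equation}
So for each pair $e_k=Ax_i+Bx_j+Cx_ix_j$, where $A,B,C$ are polynomials in the other entries with non-negative coefficients. Explicitly,
\begin{equation}\label{AB}
A=e_{k-j/2}(x_{j+1},\dots,x_m)\prod_{\substack{l<j,\ l\ne i\\ l\text{ odd}}}x_l,\qquad
B=e_{(i-1)/2}(x_1,\dots,x_{i-1})\prod_{\substack{l>i,\ l\ne j\\ l\text{ even}}}x_l.
\end{equation}

\begin{lemma}\label{min}
The minimum of $\alpha_i+\alpha_j$ over all pairs is $a$.
\end{lemma}

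\begin{proof}
By model I, $\E e_k^{-\rho}$ is finite exactly when $\rho<a$. It is infinite if $\rho\ge\alpha_i+\alpha_j$ for some pair, because $e_k=O(x_i+x_j)$ on the unit cube.

Now let $\rho>0$ be less than the minimum. For small $\varepsilon>0$ put $\pi_0=\rho$, $\pi_{k+1}=0$ and $\pi_l=\min(\rho,\alpha_1-\varepsilon,\alpha_3-\varepsilon,\dots,\alpha_{2l-1}-\varepsilon)$ for $1\le l\le k$. Then $\pi_l<\alpha_{2l-1}$ and $\rho-\pi_l<\alpha_{2l}$, and
\[
e_k^\rho\ge\prod_{l=0}^k\mu_l^{\pi_l-\pi_{l+1}}=\prod_{l=1}^kx_{2l-1}^{\pi_l}x_{2l}^{\rho-\pi_l}.
\]
Hence $\E e_k^{-\rho}$ is finite.
\end{proof}

\begin{lemma}\label{res}
Let $(i,j)$ be a pair with $\alpha_i+\alpha_j=a$. Then $W=A^{-\alpha_i}B^{-\alpha_j}$ is integrable. If we set $x_i=x_j=0$ and bias the other entries by $W$, the non-zero $t_l$ have law $L_{k-1}(2\theta,\theta)$.
\end{lemma}

\begin{proof}
Let $f$ be bounded and continuous on $[0,\infty)^m$, and let $0<\varepsilon<\min(a,1)$. In $\varepsilon\E[e_k^{\varepsilon-a}f(x)]$ integrate first over $x_i,x_j$, substituting $Ax_i=ry$ and $Bx_j=r(1-y)$. The inner integral is
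\[
W\int_0^1\frac{y^{\alpha_i-1}(1-y)^{\alpha_j-1}}{\Gamma(\alpha_i)\Gamma(\alpha_j)}\int_0^\infty\varepsilon r^{\varepsilon-1}(e_k/r)^{\varepsilon-a}e^{-x_i-x_j}f(x)\,dr\,dy.
\]
Here $1\le e_k/r=1+O(r)$ and $x_i+x_j\ge r/\max(A,B)$. So the inner integral tends to $Wf|_{x_i=x_j=0}/\Gamma(a)$ as $\varepsilon\downarrow0$, and it is bounded by a constant times $W(1+A+B)$.

By model I, $\varepsilon\E e_k^{\varepsilon-a}$ stays bounded, so Fatou's lemma gives $\E W<\infty$. The functions $W,A,B$ are homogeneous, and the sum of the remaining gamma variables is independent of their proportions. Hence $W(1+A+B)$ is integrable too. By dominated convergence, the law biased by $e_k^{\varepsilon-a}$ converges to the law in the statement. Its spectrum is $L_k(\varepsilon,\theta)$, so \eqref{lim0} finishes the proof.
\end{proof}

\begin{proof}[Proof of Proposition \ref{shapes}]
By \eqref{mean}, $e_2(\alpha)$ is determined by the law of $t$. We will use
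\begin{equation}\label{Q}
2e_2(\alpha)=N^2-\sum_{l=1}^k(\alpha_{2l-1}+\alpha_{2l})^2-2Q,\qquad Q=\sum_{l=1}^{k-1}\alpha_{2l}\alpha_{2l+1},\qquad N=\sum_j\alpha_j.
\end{equation}

Let $k=2$. Then $e_2=x_1x_3+x_1x_4+x_2x_4$, and direct expansion gives
\[
\Var e_2=(N+1)e_2(\alpha)-\alpha_2\alpha_3(\alpha_1+\alpha_4).
\]
Comparison with the shapes $(a+\theta,\theta,a,0)$, which give the same spectrum, shows that
\[
N=2a+2\theta,\qquad e_2(\alpha)=a(a+\theta),\qquad\alpha_2\alpha_3(\alpha_1+\alpha_4)=a\theta(a+\theta).
\]
By Lemma \ref{min}, up to reversal either $\alpha_3+\alpha_4=a$ or $\alpha_1+\alpha_4=a$. In the first case \eqref{Q} gives $\alpha_2\alpha_3=a\theta$, and so $\alpha_1+\alpha_4=\alpha_2+\alpha_3=a+\theta$. Since $\alpha_3<a$, we get $\alpha=(2\theta,a,\theta,a-\theta)$. In the second case $\alpha_2+\alpha_3=a+2\theta$ and $\alpha_2\alpha_3=\theta(a+\theta)$, so up to reversal $(\alpha_2,\alpha_3)=(\theta,a+\theta)$. Then $e_2(\alpha)=a(a+\theta)-\alpha_4^2$, which is impossible.

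Now let $k\ge3$, put $K=k-1$, and argue by induction. Take a pair with $\alpha_i+\alpha_j=a$, and put $\omega=\alpha_i\in(0,a)$. By \eqref{AB}, $W$ factors over the runs left by deleting $x_i$ and $x_j$. Lemmas \ref{res} and \ref{run} show that there is only one run. So up to reversal $(i,j)$ is $(m-1,m)$ or $(1,m)$.

If $(i,j)=(m-1,m)$, then $A=x_1x_3\cdots x_{m-3}$ and $B=e_K(x_1,\dots,x_{m-2})$. Bias the law of Lemma \ref{res} further by $B^{a-\omega}$. The result is the model with shapes $(\alpha_1-\omega,\alpha_2,\dots,\alpha_{m-3}-\omega,\alpha_{m-2})$, which are positive by integrability, and its spectrum is $L_K(a-\omega+2\theta,\theta)$. By induction $\alpha$ is one of
\begin{align}
&(\omega+K\theta,\,a-\omega+K\theta,\ \dots,\ \omega+\theta,\,a-\omega+\theta,\ \omega,\,a-\omega),\label{cA}\\
&(a+\theta,\,\theta,\ \dots,\ a+K\theta,\,K\theta,\ \omega,\,a-\omega).\label{cB}
\end{align}
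If $(i,j)=(1,m)$, then $A=x_3x_5\cdots x_{m-1}$ and $B=x_2x_4\cdots x_{m-2}$. The law of Lemma \ref{res} is then already a gamma model, and by induction $\alpha$ is, up to reversal,
\begin{equation}\label{cC}
(\omega,\ a-\omega+K\theta,\,\omega+K\theta,\ \dots,\ a-\omega+\theta,\,\omega+\theta,\ a-\omega).
\end{equation}

At $\omega=a$ these three vectors become model I, model II and the reversal of model II, each followed by a zero. So $e_2(\alpha)$ must equal its value at $\omega=a$. The sums $\alpha_{2l-1}+\alpha_{2l}$ do not depend on $\omega$, so \eqref{Q} requires $Q(\omega)=Q(a)$. For \eqref{cA}, \eqref{cB} and \eqref{cC}, the difference $Q(\omega)-Q(a)$ is respectively
\[
K(a-\omega)(\omega-\theta),\qquad-K(a-\omega)\theta,\qquad K(a-\omega)\omega.
\]
The only possibility is \eqref{cA} with $\omega=\theta<a$, which is model III.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{one}]
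Sufficiency is in Proposition \ref{exist}. Conversely, by Proposition \ref{gamma} the entries are gamma distributed, and the smallest shape of odd index is $a$, attained at a single index $j$. Bias by $e_k^{\varepsilon-a}$ and let $\varepsilon\downarrow0$. In the limit the shapes of odd index are lowered by $a$, so $x_j=0$, and by \eqref{lim0} the non-zero spectrum is $L_{k-1}(2\theta,\theta)$. By Lemma \ref{run}, $j=m$ up to reversal.

If $k=2$, then $\alpha_1=a+\theta$, and $\sum\alpha_i=N$ gives $\alpha_2=\theta$. If $k\ge3$, Proposition \ref{shapes} shows that the first $m-1$ shapes of the limit are $((k-1)\theta,(k-1)\theta,\dots,\theta,\theta)$ or the reversal of this. Adding $a$ back gives model I or model II respectively.
\end{proof}

\section{Method II part (ii): large eigenvalues}\label{large}

For $n$ odd, biasing by \eqref{ek} destroys the independence of the entries. We use instead the polynomials
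\[
p_{i,v}=\sum_{l_1<\dots<l_i\le k}(t_{l_1}\cdots t_{l_i})^v\qquad(1\le i\le k,\ v=1,2,\dots),
\]
and call their finite products \emph{admissible}. An admissible polynomial is homogeneous in $x$ with non-negative coefficients. Indeed $J=DD^T$ for a bidiagonal matrix $D$ with entries $\sqrt{x_j}$, every non-zero minor of $D$ is a product of entries, and the Cauchy--Binet formula applies to the principal minors of $J^v$.

\begin{lemma}\label{seq}
Let $n=2k+1$ and $1\le r<k$. For each of the following statements there is a sequence of admissible polynomials such that the statement holds for model {\rm III} biased along the sequence.

{\rm(a)} $x_1,\dots,x_{2r}\to\infty$ in probability, and $x_{2r+2}$ converges in law to a gamma variable.

{\rm(b)} $x_1,\dots,x_{2r},x_{2r+2}\to\infty$ in probability, and $x_{2r+1}$ converges in law to a gamma variable divided by an independent beta variable.
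\end{lemma}

\begin{proof}
Biasing by a function of $t$ leaves $w$ Dirichlet distributed and independent of $t$. Fix an admissible $F'=\prod_b p_{i_b,v_b}$ for size $n-2$, bias by $p_{1,v}\prod_b p_{i_b+1,v_b}$, and let $v\to\infty$. By dominated convergence in the Laguerre PDF, $t_1\to\infty$ and $(t_2,\dots,t_k)$ tends in law to $L_{k-1}(a,\theta)$ biased by $F'$. By Lemma \ref{sep}(iii), $x_1,x_2\to\infty$, and $x'$ tends in law to model III of size $n-2$ biased by $F'$.

Taking $F'=1$ gives (a) for $r=1$. Since $x_3\ge x_1'$ and $x_j=x'_{j-2}$ for $j\ge4$, a diagonal argument also reduces each statement for $(n,r)$, $r\ge2$, to the same statement for $(n-2,r-1)$.

It remains to prove (b) for $r=1$. Bias by $p_{k,v}=e_k^v$. Then $t$ has law $L_k(a+v,\theta)$, and model I shows that $t_l/v\to1$ in probability for all $l\le k$. The variable $Z=w_d$ has a fixed beta law, and \eqref{mom} gives $x_1/v-(1-Z)\to0$ and $x_2/v-Z\to0$.

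With $\tau_q=\sum w_lt_l^q$, equation \eqref{cf} gives $x_2x_3=\tau_3/\tau_1-(\tau_2/\tau_1)^2$. This depends only on $t$ and $(w_1,\dots,w_k)/(1-Z)$. So it is independent of $Z$, and has the same law as in model III with parameter $a+v$. Hence $x_2x_3/v\to\Gamma[(k-1)\theta]$ in law, which gives the limit of $x_3$. Finally $x_3+x_4\ge t_k$, as it is a diagonal entry of $J'$, and so $x_4\to\infty$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{two}]
Sufficiency is in Proposition \ref{exist}. Conversely, biasing by $e^{(1-s)S}$ and multiplying $x$ by $s$ preserves the law of $t$. As $s\downarrow0$ the entries converge in law to the model with shapes $\alpha$, by \eqref{tail}. By Proposition \ref{shapes} we have $a>\theta$, and after a reversal this model is III.

Let $\rho_j$ be the ratio of $f_j$ to the PDF of $\Gamma[\alpha_j]$, and let $H_j>0$ be its limit at infinity. We must show that $\rho_j=1$ almost everywhere. Put
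\[
h_j(s,v)=\E\rho_j(G/s),\qquad G\text{ of law }\Gamma[\alpha_j+v].
\]
This is the ratio of $M_j(s,v)$ to its value in model III. It tends to $H_j$ as $v\to\infty$ with $s$ fixed, and as $s\downarrow0$ with $v$ fixed.

Let $F=\sum_{\mathbf v}c_{\mathbf v}\prod x_j^{v_j}$ be admissible, and let $V$ be a random vector with $\mathbb P(V=\mathbf v)\propto c_{\mathbf v}\prod\Gamma(\alpha_j+v_j)$. Model III biased by $F$ is the mixture of the models with shapes $\alpha+V$. The expectation of $Fe^{(1-s)S}$ depends only on the law of $t$, so it is the same for $x$ as for model III. Since $F$ is homogeneous, this says that
\begin{equation}\label{master}
\E\prod_{j=1}^mh_j(s,V_j)=1\qquad(s>0).
\end{equation}
Taking $F=1$ and $s\downarrow0$ gives $\prod H_j=1$.

Fix $j$. Suppose that, in model III biased along some admissible sequence, $x_j$ converges in law to a variable $X$ with $\E X^{i\xi}\ne0$ for all real $\xi$, and that for each $l\ne j$ either $x_l\to\infty$ or $\rho_l=1$. We claim that $\rho_j=1$. If $x_l\to\infty$ then $V_l\to\infty$ in probability, while $V_j$ is tight. For fixed $s$ the sequences $h_l(s,\cdot)$ are bounded. Passing to the limit in \eqref{master}, along a subsequence on which $V_j$ converges in law, gives
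\[
\E\rho_j(X/s)=H_j\qquad(s>0).
\]
In logarithmic variables this is a convolution equation. Its kernel, the PDF of $\log X$, is positive and locally bounded below, and its Fourier transform has no zeros. In particular $\rho_j(e^y)$ has uniformly bounded integrals over unit intervals. So the convolution of $\rho_j(e^y)-H_j$ with any continuous compactly supported function is bounded, and is annihilated by the kernel. By Wiener's Tauberian theorem it vanishes. Thus $\rho_j$ is constant, and the constant is $1$ since $f_j$ is a PDF.

The limits in Lemma \ref{seq} have Mellin transforms which are ratios of gamma functions, and so have no zeros. For $r=k-1,\dots,1$ in turn, apply the claim first with (b) and $j=2r+1$, and then with (a) and $j=2r+2$. This gives $\rho_j=1$ for all $j\ge3$.

Finally, by \eqref{mean}, $e_1$ and $e_2$ evaluated at $(Y_1(s,0),Y_2(s,0),\alpha_3,\dots,\alpha_m)$ do not depend on $s$. Hence $Y_1(s,0)+Y_2(s,0)$ and $\alpha_3Y_1(s,0)$ are constant. So $x_1$ and $x_2$ are gamma distributed, with shapes $\alpha_1,\alpha_2$ by \eqref{tail}.
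\end{proof}

\section{Method III: reduction to the theorem of Lukacs}\label{luk}

Throughout this section $n\ge4$, the $x_j$ are as in Theorem \ref{three}, and $t$ is independent of $w$. Biasing by a function of $t$ preserves this independence and the law of $w$. Let $A_j(s)$ be the mean of $x_j$ after biasing by $e^{-sS}$, $s>0$. Its variance is then $-A_j'(s)$. We first show that the laws of the entries are not too flat at the origin.

\begin{lemma}\label{flat}
We have $\liminf_{s\to\infty}s\sum_jA_j(s)<\infty$.
\end{lemma}

\begin{proof}
Since $x_1\ge w_1S/k$, it suffices to show that $\liminf sA_1(s)<\infty$.

The derivative of $J$ with respect to $\log x_1$ is $(\Pi J+J\Pi)/2$, where $\Pi$ projects onto the first coordinate. First order perturbation theory gives, for $r<d$,
\[
x_1\frac{\partial}{\partial x_1}(w_1+\dots+w_r)=\sum_{l\le r<l'}w_lw_{l'}\frac{t_l+t_{l'}}{t_l-t_{l'}}>0.
\]
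So for fixed numbers $y_1\ge\dots\ge y_d$, not all equal, $\sum w_ly_l$ is strictly increasing in $x_1$, and has positive variance. By compactness this variance is at least $c(y_1-y_d)^2$ for some $c>0$. Put $\delta=t_1-t_d$ and condition on $t$ in \eqref{mom}. Under any bias by a function of $t$ which gives finite second moments, we get
\begin{equation}\label{var}
\Var x_1\ge c\,\E\delta^2\ge c\,\E[x_1x_2],\qquad\E[x_1x_2]\ge\E[w_1w_d]\,\E\delta^2.
\end{equation}
If $n$ is odd then $\delta\ge x_1$. Hence $-A_1'\ge cA_1^2$, and $sA_1(s)\le1/c$.

Let $n$ be even, and suppose that $sA_1(s)\to\infty$. By \eqref{var}, $cA_2\le-(\log A_1)'$, so $\int_1^sA_2=O(\log s)$. The diagonal entries of $J$ and $J'$ lie in $[t_k,t_1]$, so $|x_{j+2}-x_j|\le\delta$. For $j$ odd, \eqref{var} therefore gives
\[
A_j\ge A_1-C\sqrt{A_1A_2}\ge A_1/2-C'A_2.
\]
Thus $(\log s)^{-1}\int_1^sA_j\to\infty$. This means that $\E e^{-sx_j}$ decays faster than every power of $s$, so all negative moments of $x_j$ are finite.

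We may then bias by $e_k^ve^{-S}$ for every real $v$. Let $b(v)>0$ be the resulting mean of $x_1$. Its variance is $b(v)(b(v+1)-b(v))$, so \eqref{var} gives $b(v+1)-b(v)\ge cA_2(1)$. Letting $v\to-\infty$ contradicts $b>0$.
\end{proof}

We will twice use the fact that the limit of a sequence of bilinear forms of the type $\Phi(f,g)=\phi(f)\psi(g)$ is again of this type. This holds because such forms are characterized by $\Phi(f,g)\Phi(\tilde f,\tilde g)=\Phi(f,\tilde g)\Phi(\tilde f,g)$.

\begin{lemma}\label{top}
The variables $x_1$ and $x_2$ are gamma distributed with a common scale.
\end{lemma}

\begin{proof}
By Lemma \ref{flat} there is a sequence $s\to\infty$ along which $s(x_3,\dots,x_m)$, biased by $e^{-sS'}$, converges in law to some $(\xi_3,\dots,\xi_m)\in[0,\infty)^{m-2}$. Fix $\eta\in(0,1)$ and put $\kappa=k/\eta$. Let $f,g$ be bounded and continuous, with $g=0$ on $[0,\eta]$. As $S$ and $R$ are functions of $t$, the form
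\[
\E\big[f(S)g(w_1)e^{-\kappa sR}\big]\big/\E e^{-sS'}
\]
factors. It is the expectation of $f(S)g(w_1)e^{s(S'-\kappa R)}$ under the bias by $e^{-sS'}$, and this integrand is uniformly bounded by Lemma \ref{sep}(i).

The bias does not affect $(x_1,x_2)$. We have
\[
e_2=\sigma(ux_3+x_4+\dots+x_m)+e_2(x_3,\dots,x_m).
\]
So, jointly in law, $S\to\sigma$, $w_1\to u$ and $sR\to u\xi_3+\xi_4+\dots+\xi_m$. The form therefore tends to $\E[f(\sigma)g(u)h(u)]$, where
\[
h(u)=\E\exp\big(-(\kappa u-1)\xi_3-(\kappa-1)(\xi_4+\dots+\xi_m)\big)\in(0,1]\qquad(u\ge\eta).
\]
This limit factors, and $h$ is a positive function of $u$ alone. Hence $\sigma$ and $u$ are independent given $u>\eta$. Let $\eta\downarrow0$ and apply the theorem of Lukacs.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{three}]
Sufficiency is in Proposition \ref{exist}. For necessity we use induction on $n$, the case $n=3$ being the theorem of Lukacs. Let $n\ge4$. By Lemma \ref{top} we may scale $x$ so that $x_1,x_2$ have laws $\Gamma[\alpha_1],\Gamma[\alpha_2]$. Let $\nu$ be the law of $(u,x_3,\dots,x_m)$ multiplied by $e^{S'}$. This measure is finite on bounded sets.

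Take $f\in C_c(0,\infty)$ with $f\ge0$ and $f\not\equiv0$, and $F\in C_c([0,\infty)^{k-1})$. Let $G$ be bounded and continuous, and zero when its first argument is at most $\eta$. The expression
\[
\ell^{-\alpha_1-\alpha_2}\,\E\Big[e^Sf(S/\ell)\,F(t_2,\dots,t_k)\,G\Big(w_1,\frac{(w_2,\dots,w_d)}{1-w_1}\Big)\Big]
\]
factors as a form in $(F,G)$. By Lemma \ref{sep}(i), $S'$ is bounded on the support of the integrand. The factor $e^\sigma$ cancels the exponential in the PDF of $\sigma$. Rescale $\sigma$ by $\ell$ and let $\ell\to\infty$. By Lemma \ref{sep} and bounded convergence, the expression tends to a positive constant times $\int F(t')G(u,w')\,d\nu$. Thus
\begin{equation}\label{fac}
\text{on $\{u>\eta\}$, the image of $\nu$ under $\big(t',(u,w')\big)$ is a product measure.}
\end{equation}

For $\lambda\ge1/\eta$, the function $\exp(-\lambda\sum t'_l)=\exp(-\lambda(ux_3+x_4+\dots+x_m))$ is $\nu$-integrable on $\{u>\eta\}$. Put $\varphi(s)=\E e^{(1-s)x_3}$ for $s\ge1$. By \eqref{fac} and continuity, $\varphi(\lambda u)/\varphi(\lambda\tilde u)$ does not depend on $\lambda$, for $u,\tilde u\in(\eta,1)$. So $s\varphi'(s)/\varphi(s)$ is constant, and $x_3$ has law $\Gamma[\alpha_3]$ for some $\alpha_3>0$.

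Suppose $n\ge5$. Multiply $\nu$ on $\{u>\eta\}$ by $\exp(-\lambda\sum t_l')$ and normalize. Since $\nu$ has density proportional to $x_3^{\alpha_3-1}$ in $x_3$, the entries of $x'$ are now independent, and $\lambda x_1'$ has law $\Gamma[\alpha_3]$. By \eqref{fac}, $t'$ is independent of $w'$. By induction $\lambda x'$ is model I or III, for some $a,\theta$. Undoing the bias, $x_3,\dots,x_m$ have the same laws as in the corresponding model of size $n$ with these parameters. For $n=4$ the same is true of $x_2,x_3$, with $\theta=\alpha_2$ and $a=\alpha_3$.

The ratio of the PDF of $x$ to that of this model is thus a multiple of $x_1^px_2^q$, with $q=0$ if $n=4$. Both PDFs factor in the variables $(t,w)$, so the ratio does too. Let $U_w(t)$ and $V_w(t)$ be the linear and quadratic forms in \eqref{mom}. Then for any $w,\tilde w$ the function
\[
(U_w/U_{\tilde w})^{p-q}\,(V_w/V_{\tilde w})^q
\]
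is constant in $t$. Choose $w_1/w_2\ne\tilde w_1/\tilde w_2$, so that $U_w$ and $U_{\tilde w}$ are not proportional. If $n=4$ this gives $p=0$.

If $n\ge5$, then $V_w$ is positive semi-definite of rank $d-1\ge2$, and so is irreducible over $\mathbb R$. Up to a constant it determines the products $w_lw_{l'}$, and hence $w$. The four forms are therefore pairwise non-proportional irreducible polynomials. Logarithmic differentiation and unique factorization give $p-q=q=0$.
\end{proof}

\section{Remarks on the hypotheses}\label{rem}

The eigenvalue distribution does not determine the entries when $n=3$, since then $t_1=x_1+x_2$. Every splitting of the L\'evy measure $ay^{-1}e^{-y}\,dy$ into two parts gives a realization of $L_1(a,\theta)$.

In Theorem \ref{three} it is not enough that some entry be non-constant. For $n=4$,
\[
2w_1-1=\frac{x_1-x_2-x_3}{\sqrt{(x_1-x_2-x_3)^2+4x_1x_2}}.
\]
If $x_1=1$, $x_3=3$, and $x_2$ takes the values $1$ and $4$, then $w$ is constant and so is independent of $t$.

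We have not been able to remove the condition \eqref{tail} from Theorem \ref{two}. In even size, regularity of the tails comes from the algebraic equation \eqref{main}, and we have no analogue of this in odd size. By Theorems \ref{two} and \ref{three}, any further realization with independent positive entries in odd size $n\ge5$ would have to violate \eqref{tail}, and would have either $x_1$ constant or $w$ dependent on $t$. Whether one exists remains open.

\begin{thebibliography}{9}
\bibitem{AK} G. Alpan and R. Kozhan, \emph{Hermitian and non-Hermitian perturbations of chiral Gaussian $\beta$-ensembles}, arXiv:2109.13982.
\bibitem{BCR} J. Bochnak, M. Coste and M.-F. Roy, \emph{Real algebraic geometry}, Springer, 1998.
\bibitem{BL} F. Bornemann and M. La Croix, \emph{The singular values of the GOE}, arXiv:1502.05946.
\bibitem{DE} I. Dumitriu and A. Edelman, \emph{Matrix models for beta ensembles}, J. Math. Phys. \textbf{43} (2002), 5830--5847.
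\bibitem{DF} I. Dumitriu and P. J. Forrester, \emph{Tridiagonal realization of the anti-symmetric Gaussian $\beta$-ensemble}, arXiv:0904.2216.
\bibitem{ES} A. Edelman and B. D. Sutton, \emph{From random matrices to stochastic operators}, arXiv:math-ph/0607038.
\bibitem{Lu} E. Lukacs, \emph{A characterization of the gamma distribution}, Ann. Math. Statist. \textbf{26} (1955), 319--324.
\bibitem{RV} B. Rider and B. Valk\'o, \emph{Solvable families of random block tridiagonal matrices}, SIGMA \textbf{22} (2026), 049.
\end{thebibliography}
\end{document}
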